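\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Ha}{\mathcal H^{n-1}}
\newcommand{\A}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Uniqueness for the $L_p$-Christoffel-Minkowski problem with nearly constant data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $L_p$-Christoffel-Minkowski problem $h_K^{1-p}s_j(K,\cdot)=g$ in $\R^n$ has at most one solution if $1-j<p<1$ and $g$ is close to $1$ in $L^\infty$. No symmetry or smoothness is assumed. At the endpoint $p=1-j$ the answer depends on the dimension: the statement is true if $n\le j+6$ and false, even for smooth even data, if $n\ge j+7$. For $j=n-1$ we obtain the whole range $-n<p<1$. We also show that, for $j\le n-2$ and $1-j\le p<1$, uniqueness fails for some smooth even data once closeness to a constant is dropped. This answers two questions of Patsalos and Saroglou.
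\end{abstract}

\section{Introduction}
We work in $\R^n$, $n\ge3$, with origin $o$, unit ball $B_2^n$ and unit sphere $\Sn$. A convex body is a compact convex set with interior points. The {\it support function} of a compact convex set $K$ is $h_K(x)=\max_{y\in K}\langle x,y\rangle$. For $j\in\{1,\dots,n-1\}$, let $S_j(K,\cdot)$ be the {\it area measure} of order $j$ of $K$, and let $s_j(K,\cdot)$ be the density of its absolutely continuous part with respect to the Hausdorff measure $\Ha$. Thus $s_j(B_2^n,\cdot)\equiv1$.

Given $p<1$ and $g:\Sn\to(0,\infty)$, the {\it $L_p$-Christoffel-Minkowski problem} is the equation
\begin{equation}\label{eq-main}
h_K^{1-p}s_j(K,\cdot)=g.
\end{equation}
By a {\it solution} we mean a convex body $K\ni o$ such that $S_j(K,\cdot)$ is absolutely continuous and \eqref{eq-main} holds almost everywhere. This is the convention of \cite{PS}. The origin may lie on $\partial K$. The case $j=n-1$ is the {\it $L_p$-Minkowski problem}.

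For constant data, smooth solutions were classified by Chen \cite{Che} ($p>1-j$), McCoy \cite{McC} ($p=1-j$) and Brendle, Choi, Daskalopoulos \cite{BCD} ($j=n-1$). See Ivaki, Milman \cite{IM} for another approach.
\begin{oldtheorem}\label{old-A}\cite{BCD,Che,McC}
Let $p<1$ and assume that $p\ge1-j$, or that $j=n-1$ and $p>-n$. Then $B_2^n$ is the only solution of \eqref{eq-main} with $g\equiv1$ that is of class $C^\infty_+$ and contains $o$ in its interior.
\end{oldtheorem}
For $j\le n-2$, Patsalos and Saroglou showed that part of this statement survives a perturbation of the data.
\begin{oldtheorem}\label{old-B}\cite[Theorem 1.4]{PS}
Let $0<\alpha<1$, $0\le p<1$, $1\le j\le n-2$ and $(p,j)\ne(0,1)$. If $g$ is even and $\|g-1\|_{C^\alpha}$ is small enough, then \eqref{eq-main} has exactly one solution with even $C^2$ support function.
\end{oldtheorem}
They left open whether evenness can be removed, and whether closeness to $1$ is needed. Without evenness, Ding, Gao and Li \cite{DGL} recently proved uniqueness among bodies that are assumed to be $C^2$-close to the ball and to satisfy a centering condition.

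More is known for $j=n-1$. Uniqueness for data that are $C^\alpha$-close to $1$ was obtained for $0\le p<1$ in \cite{CHLL} (even case) and \cite{CFL,BS,HI}. B\"or\"oczky, Chen, Liu and Saroglou \cite{BCLS} extended it to $-1<p<1$ and asked about $-n<p\le-1$ \cite[Problem 1.4]{BCLS}.

Our first two results decide, for every $(n,j,p)$ covered by Theorem \ref{old-A}, whether uniqueness persists for nearly constant data.
\begin{theorem}\label{thm-main}
For each $n\ge3$ there is $\eps_n>0$ with the following property. Let $j\in\{1,\dots,n-1\}$ and $p<1$ satisfy one of the conditions
\begin{enumerate}[i)]
\item $p>1-j$;
\item $n\le j+6$ and $p>1-j-\eps_n$;
\item $j=n-1$ and $p>-n$.
\end{enumerate}
Then there is $\delta=\delta(n,p)>0$ such that \eqref{eq-main} has at most one solution for every measurable $g$ with $\|g-1\|_{L^\infty}<\delta$. If $0<\alpha<1$ and $\|g-1\|_{C^\alpha}$ is small enough, there is exactly one solution, and its support function is positive and of class $C^{2,\alpha}$.
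\end{theorem}
\begin{theorem}\label{thm-endpoint}
Let $j\ge1$, $n\ge j+7$ and $p=1-j$. Every $C^\infty$-neighbourhood of $1$ contains an even function $g$ for which \eqref{eq-main} has two different origin-symmetric solutions of class $C^\infty_+$.
\end{theorem}
For example, in the case $(p,j)=(0,1)$ excluded from Theorem \ref{old-B}, uniqueness for nearly constant data holds if and only if $n\le7$. Part (iii) answers the question of \cite{BCLS} for solutions in the above sense, in particular for all bodies with $o$ in their interior. (The definition in \cite{BCLS} also allows $S_{n-1}(K,\cdot)$ to charge the set $\{h_K=0\}$. Theorem \ref{thm-main} does not cover such bodies.)

By Theorem \ref{thm-endpoint}, the interval in (i) cannot be enlarged when $n\ge j+7$. Neither can the interval in (iii), because of centered ellipsoids at $p=-n$. For $j+2\le n\le j+6$, part (ii) goes beyond Theorem \ref{old-A} even for $g\equiv1$, but we do not determine how far below $1-j$ uniqueness persists.

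Our last result settles the second question of \cite{PS}.
\begin{theorem}\label{thm-large}
Let $1\le j\le n-2$ and $1-j\le p<1$. There is a positive even $g\in C^\infty(\Sn)$ for which \eqref{eq-main} has two different origin-symmetric solutions of class $C_+^\infty$.
\end{theorem}

The counterexamples are constructed in Section 3. The proof of Theorem \ref{thm-main} has three parts. In Section 4 we prove uniqueness in a Hausdorff neighbourhood of the ball. In Section 5 we classify the possible limits of solutions as $g\to1$. A priori these may be non-smooth or flat, or have $o$ on their boundary, so Theorem \ref{old-A} does not apply to them. In Section 6 we bound the diameter of solutions and conclude.

\section{Preliminaries}
We refer to Schneider \cite{Sch} for convex bodies and to Gilbarg, Trudinger \cite{GT} for elliptic equations. Throughout,
$$d:=n-1,\qquad q:=1-p>0,\qquad \kappa:=q/j.$$
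Unless indicated otherwise, integrals are taken over $\Sn$ with respect to $\Ha$, and $|\omega|:=\Ha(\omega)$. The letters $c,C$ denote positive constants that may change from line to line.

Let $\sigma_j(A)$ be the $j$-th elementary symmetric function of the eigenvalues of a symmetric matrix $A$. We call $A$ {\it admissible} if $\sigma_1(A),\dots,\sigma_j(A)>0$, and we call a function admissible if its Hessian is. On the convex cone of admissible matrices, $\sigma_j^{1/j}$ is elliptic, concave and $1$-homogeneous, hence superadditive \cite{CNS}. For $d\times d$ matrices put $s_j=\sigma_j/\binom dj$ and $F=s_j^{1/j}$, with derivatives $s_j'$ and $F'=(F^{il})$. Then $F'(A)\cdot B\ge F(B)$ for admissible $A,B$, and $\tr s_j'=js_{j-1}$. On positive semi-definite matrices, $s_j'$ is monotone and Maclaurin's inequalities $s_d^{1/d}\le F\le s_1$ hold. For $j\ge2$, $F=s_1$ only at multiples of the identity $I$. If $A=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ with $\lambda_1\ge\dots\ge\lambda_d\ge0$ and $F(A)>0$, then
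\begin{equation}\label{eq-F}
0<F^{11}\le\dots\le F^{dd},\qquad \sum_iF^{ii}\lambda_i=F,\qquad F^{ii}\lambda_i\ge cF\quad\text{for }i\le j.
\end{equation}
The last inequality holds because $\lambda_1\cdots\lambda_j$ is the largest term of $\sigma_j$.

For a function $h$ on $\Sn$ set $\A h=\nabla^2h+hI$, $s_j(h)=s_j(\A h)$ and $F(h)=F(\A h)$. If $h$ is smooth, then $\A h$ is a Codazzi tensor and $s_j'(\A h)$ is divergence free. For any compact convex $K$, $\A h_K$ exists almost everywhere and $s_j(K,\cdot)=s_j(h_K)$. Area measures are weakly continuous, have their centroid at $o$, and represent mixed volumes:
$$\int h_L\,dS_j(K,\cdot)=nV(L,K[j],B_2^n[n-j-1]).$$
For $L=K$ this is a multiple of the intrinsic volume $V_{j+1}(K)$. It is positive exactly when $\dim K\ge j+1$. In that case, Kubota's formula gives $V_{j+1}(K')<V_{j+1}(K)$ for compact convex $K'\subsetneq K$.

We {\it regularize} a support function $h=h_K$ by averaging its rotations against a standard mollifier of width $\tau$ on $SO(n)$ and adding the constant $\tau$. The result $h^\tau$ is smooth and $\A h^\tau>0$. As $\tau\to0$, $h^\tau\to h$ uniformly and $\A h^\tau\to\A h$ almost everywhere. By concavity, $F(h^\tau)\ge\operatorname{ess\,inf}F(h)$. If $S_j(K,\cdot)$ is absolutely continuous, then $s_j(h^\tau)\to s_j(h)$ in $L^1$ by Scheff\'e's lemma.

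We also use the {\it Hessian measure} $\mu_j[u]$ of a convex function $u$ on a domain of $\R^k$ \cite{TW,CH}. It extends $\sigma_j(D^2u)\,dx$, is weakly continuous under locally uniform convergence, and has absolutely continuous part $\sigma_j(D^2u)\,dx$. The comparison principle of \cite{TW} says the following. Let $U$ be a ball and let each of $u,v\in C(\overline U)$ be convex or admissible. If $\mu_j[u]\ge\mu_j[v]$ in $U$ and $u\le v$ on $\partial U$, then $u\le v$ in $U$. The next estimates are due to Chou and Wang.
\begin{oldtheorem}\label{old-C}\cite{CW}
Let $f(x,z)$ be smooth and bounded, with bounded derivatives and $\inf f>0$. Let $v$ be a smooth admissible solution of $\sigma_j(D^2v)^{1/j}=f(x,v)$ in a ball $U\subset\R^k$, where $2\le j\le k$. Then $|Dv|$ is bounded on each compact subset of $U$ in terms of $f$ and $\sup|v|$. If $w$ is smooth and admissible and $U':=\{w>v\}\Subset U$, then $(w-v)^4|D^2v|$ is bounded on $U'$ in terms of $U$, $f$ and the $C^1(U')$ norms of $v$ and $w$.
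\end{oldtheorem}

Finally, the derivative of $h\mapsto h^qs_j(h)$ at $h=1$ is $\frac jd(\Delta+d)+q$. Since $-\Delta$ has no eigenvalue in $(d,2n)$, this operator is invertible if
\begin{equation}\label{eq-range}
0<q<j\,\frac{n+1}{n-1}.
\end{equation}
As in \cite{PS}, the inverse function theorem and Schauder theory give the following.
\begin{lemma}\label{lem-exist}
Assume \eqref{eq-range}. If $\|g-1\|_{C^\alpha}$ is small, then \eqref{eq-main} has a solution with $\|h_K-1\|_{C^{2,\alpha}}\le C\|g-1\|_{C^\alpha}$. If $g$ is even or smooth, so is $h_K$.
\end{lemma}

\section{Counterexamples}
For Theorem \ref{thm-endpoint} we construct thin bodies of revolution close to a flat disc. The disc itself satisfies \eqref{eq-main} with $p=1-j$ and constant $g$, as observed in \cite{PS}. The dimension enters through a phase plane argument of the type used by Joseph and Lundgren \cite{JL}.

\begin{proof}[Proof of Theorem \ref{thm-endpoint}.]
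Put $\nu=d-j\ge6$. Parametrize the meridian $(\xi,\zeta)$ of a hypersurface of revolution by the angle $\theta$ between the normal and the axis, so that
\begin{equation}\label{eq-meridian}
\xi'=\lambda\cos\theta,\qquad\zeta'=-\lambda\sin\theta,\qquad h=\xi\sin\theta+\zeta\cos\theta.
\end{equation}
The principal radii are $\lambda$ and $\varrho=\xi/\sin\theta$, the latter with multiplicity $d-1$. With $b=\lambda/\varrho$,
\begin{equation}\label{eq-rev}
h^js_j(h)=(h\varrho)^j\,\frac{jb+\nu}{d}.
\end{equation}

Fix $\eps>0$. We first solve $h^js_j(h)=1$ near the pole, with $h(0)=\eps$. In the variable $s=\sin\theta$, this problem reads
$$\xi(s)=s\Big(d\int_0^1h(st)^{-j}t^{d-1}\,dt\Big)^{1/j},\qquad h(s)=\sqrt{1-s^2}\,\Big(\eps+\int_0^s\frac{\xi(t)\,dt}{(1-t^2)^{3/2}}\Big).$$
The contraction principle gives an even holomorphic solution $h$ on a small disc. Hence $h$ is smooth near the pole, where all radii equal $1/\eps$.

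Set $a=\zeta/(h\cos\theta)$ and let a dot denote $\tan\theta\,\frac{d}{d\theta}$. Then $\dot h=(1-a)h$ and $\dot\varrho=(b-1)\varrho$. From \eqref{eq-meridian} and \eqref{eq-rev} we get
\begin{equation}\label{eq-system}
\dot a=-(1-a)(a+b)+(a-b)\tan^2\theta,\qquad\dot b=(jb+\nu)(a-b),
\end{equation}
with $(a,b)=(1,1)$ at $\theta=0$. Let $\theta_0=\arctan\frac14$. We claim that $0<2b<5a$ as long as $\theta\le\theta_0$. Indeed, $(0,0)$ is a stationary solution, so it cannot be reached. If $b=0<a$, then $\dot b>0$. If $2b=5a>0$, then
$$2\dot b-5\dot a=a\Big(-3(jb+\nu)+\frac{35}2(1-a)+\frac{15}2\tan^2\theta\Big)\le a\Big(-18+\frac{35}2+\frac{15}{32}\Big)<0.$$
This proves the claim. It follows that $\lambda>0$, $0<\zeta\le\eps$ and $a\le\cos^{-2}\theta$. Thus $b$ is bounded independently of $\eps$, and the solution exists on $[0,\theta_0]$.

Now let $\eps\to0$. We have
$$\xi^2+\xi\zeta\cot\theta=h\varrho=\big(d/(jb+\nu)\big)^{1/j}\ge c,$$
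so $\xi\ge c$ on $[\theta_0/2,\theta_0]$. On this interval, therefore, $a\to0$, $b\to0$ and $\xi\to r:=(d/\nu)^{1/(2j)}$ uniformly. By \eqref{eq-system} and $\dot\xi=b\xi$, the convergence is in $C^\infty$. In particular, $\lambda\to0$ in $C^\infty([\theta_0/2,\theta_0])$.

It remains to close up the body. Fix a smooth $\chi:[0,\pi/2]\to[0,1]$ that equals $1$ on $[0,\theta_0/2]$ and is supported in $[0,\theta_0)$. Put $\widetilde\lambda=\chi\lambda+\tau(1-\chi)$, where the constant $\tau$ is determined by $\int_0^{\pi/2}\widetilde\lambda\sin\theta\,d\theta=\eps$. Since $\int_0^{\theta_0}\lambda\sin\theta\,d\theta=\eps-\zeta(\theta_0)<\eps$, we have $0<\tau\le C\eps$. Define $\widetilde\xi,\widetilde\zeta,\widetilde h$ by \eqref{eq-meridian} with $\widetilde\lambda$ in place of $\lambda$, starting from the point $(0,\eps)$. Then $\widetilde\zeta(\pi/2)=0$, and $\widetilde\lambda$ is positive, and constant near $\pi/2$. Reflection in the equatorial hyperplane therefore gives an origin-symmetric body $K_\eps$ of class $C^\infty_+$.

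Let $g_\eps=\widetilde h^js_j(\widetilde h)$. On $[0,\theta_0/2]$ we have $g_\eps=1$. On $[\theta_0/2,\pi/2]$ we have $(\widetilde\xi,\widetilde\zeta,\widetilde\lambda)\to(r,0,0)$ smoothly, so $g_\eps\to r^{2j}\nu/d=1$ smoothly by \eqref{eq-rev}. Thus $g_\eps\to1$ in $C^\infty(\Sn)$. The solution $K_\eps$ has width $2\eps$ along its axis, whereas Lemma \ref{lem-exist} provides a solution close to $B_2^n$.
\end{proof}

The next proof uses bodies that collapse onto a subspace, as do the counterexamples in \cite[Section 3]{PS}. The link between even eigenvalues and non-uniqueness was exploited for $j=n-1$ by Milman \cite{Mi}.

\begin{proof}[Proof of Theorem \ref{thm-large}.]
Let $h$ be the support function of an origin-symmetric body of class $C^\infty_+$, and let $T=s_j'(\A h)$. On even functions consider the quadratic form
$$Q_h(\phi)=\int\Big(\langle T\nabla\phi,\nabla\phi\rangle-\phi^2\tr T-q\,\frac{s_j(h)}h\,\phi^2\Big).$$
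By \eqref{eq-range}, $Q_1$ is non-degenerate and has Morse index $1$.

Let $E=\operatorname{span}\{e_1,\dots,e_j\}$ and take such bodies $K_m\to B_2^n\cap E$, with support functions $h_m$. The integrals $\int\tr T=j\int s_{j-1}(h_m)$ stay bounded. The measure $S_j(B_2^n\cap E,\cdot)$ is a positive multiple of the uniform measure on $\Sn\cap E^\perp$, where the limiting support function vanishes. For $\phi=t_1x_{n-1}^2+t_2x_n^2$ with $t_1^2+t_2^2=1$ and any $\tau>0$, we get
$$Q_{h_m}(\phi)\le C-q\int\frac{\phi^2}{h_m+\tau}\,dS_j(K_m,\cdot)\le C-\frac c\tau+o(1),$$
uniformly in $\phi$. Here we used $j\le n-2$. So we can fix $h=h_m$ such that $Q_h$ has index at least $2$.

For $t\in[0,1]$ set $u_t=1-t+th$, $g_t=u_t^qs_j(u_t)$ and
$$\mathcal G(\phi,t)=g_t(u_t+\phi)^{-q}-s_j(u_t+\phi),$$
for small even $\phi\in C^{2,\alpha}$. Then $\mathcal G(0,t)=0$. Moreover, $\mathcal G(\cdot,t)$ is an $L^2$-gradient, because $s_j(u)$ is the gradient of $\frac1{j+1}\int us_j(u)$. The linearization at $\phi=0$ is the self-adjoint elliptic operator with quadratic form $Q_{u_t}$. It depends analytically on $t$ and is invertible for $t=0$, hence for all but finitely many $t$. So there is an isolated degenerate parameter $t_0\in(0,1)$ across which the Morse index changes.

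Kielh\"ofer's theorem \cite{Ki} states that, for a smooth family of potential operators of Fredholm type, such a change of index forces bifurcation: $(0,t_0)$ is a limit of zeros $(\phi,t)$ of $\mathcal G$ with $\phi\ne0$. For such a zero close to $(0,t_0)$, we have $\A(u_t+\phi)>0$, and $\phi$ is smooth by Schauder theory. Thus $u_t$ and $u_t+\phi$ both solve \eqref{eq-main} with $g=g_t$.
\end{proof}

\section{Uniqueness near the Euclidean ball}
For data that are only bounded, the inverse function theorem is not available. We use instead a comparison with the solution of an auxiliary Minkowski problem, in the spirit of the auxiliary Monge-Amp\`ere equations of Guo, Phong, Tong \cite{GPT}.

\begin{lemma}\label{lem-comp}
Let $u$ and $v=h_K>0$ be support functions, and assume that $S_j(K,\cdot)$ is absolutely continuous with positive density. If $\lambda<\max(u/v)$, then $vF(u)\le uF(v)$ on a subset of $\{u/v>\lambda\}$ of positive measure.
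\end{lemma}
\begin{proof}
If $u,v$ are smooth with $\A u,\A v>0$, and $T=s_j'(\A v)$, then
$$\operatorname{div}\big(v^2T\nabla(u/v)\big)=v\,T\cdot\A u-u\,T\cdot\A v\ge jF(v)^{j-1}\big(vF(u)-uF(v)\big).$$
Multiplying by $(u/v-\lambda)_+$ and integrating by parts, we find
$$\int(u/v-\lambda)_+\,vF(u)F(v)^{j-1}\le\int(u/v-\lambda)_+\,uF(v)^j.$$
By regularization and Fatou's lemma, this inequality holds for the given $u,v$ as well. The assertion follows.
\end{proof}

\begin{proposition}\label{prop-local}
Let $q_m\to q$, where $q$ satisfies \eqref{eq-range}, and let $g_m\to1$ in $L^\infty$. Let $K_m$ and $\overline K_m$ both solve \eqref{eq-main} with exponent $1-q_m$ and data $g_m$. If $K_m\to B_2^n$ and $\overline K_m\to B_2^n$ in the Hausdorff metric, then $K_m=\overline K_m$ for large $m$.
\end{proposition}
\begin{proof}
Suppose that $K_m\ne\overline K_m$ along a subsequence. We omit the index $m$ and write $h,\bar h$ for the two support functions. Interchanging them if necessary, we may assume that
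$$1+t:=\max(\bar h/h)\ge\max(h/\bar h).$$
Then $t>0$ and $t\to0$. For large $m$ we have $h\ge1/2$, and $w:=(\bar h-h)/t$ satisfies $|w|\le2$.

\textbf{Step 1: $\int|w|\ge c$.} Let $\omega=\{\bar h/h>1+t/2\}$, a non-empty open set. By Minkowski's existence theorem, there is an origin-symmetric body $M$ whose surface area measure has density $1+|\omega|^{-1}\mathbf 1_{\omega\cup(-\omega)}$. Its surface area is at most $|\Sn|+2$, so $\int h_M\le nV_n(M)\le C$ by the isoperimetric inequality. Hence $0\le h_M\le R$ for some $R=R(n)$.

Put $u=\bar h+\frac t{8R}h_M$. Then $\bar h/h\le u/h\le\bar h/h+t/4$, so $\{u/h>1+3t/4\}$ is a non-empty subset of $\omega$. The two equations give
$$F(\bar h)=(\bar h/h)^{-q_m/j}F(h)\ge(1-Ct)F(h).$$
Also, $F(h_M)\ge|\omega|^{-1/d}$ almost everywhere on $\omega$, by Maclaurin's inequality. By superadditivity and Lemma \ref{lem-comp}, there are points of $\omega$ where
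$$(1-Ct)F(h)+\frac t{8R}|\omega|^{-1/d}\le F(u)\le(1+2t)F(h)\qquad\text{and}\qquad F(h)\le2.$$
Therefore $|\omega|\ge c$. Since $w\ge1/4$ on $\omega$, Step 1 is complete.

\textbf{Step 2: passage to the limit.} The two equations also give $(s_j(\bar h)-s_j(h))/t+qw\to0$ in $L^\infty$. Keeping $t$ fixed, replace $h,\bar h$ by sufficiently fine regularizations and redefine $w=(\bar h-h)/t$. We may then assume that $h,\bar h$ are smooth, tend to $1$ uniformly, and satisfy
$$|w|\le3,\qquad\int|w|\ge c,\qquad F(h),F(\bar h)\ge1-o(1),\qquad T\cdot\A w+qw\to0\ \text{ in }L^1.$$
Here $T=\int_0^1s_j'\big((1-\tau)\A h+\tau\A\bar h\big)\,d\tau$, which is positive definite and divergence free.

We claim that $T\to\frac jdI$ in $L^1$. This is trivial for $j=1$, so let $j\ge2$. Since $s_1(h)\ge F(h)\ge1-o(1)$ and $\int s_1(h)=\int h\to|\Sn|$, both $s_1(h)$ and $F(h)$ tend to $1$ in $L^1$. By the equality case of Maclaurin's inequality, $\A h\to I$ in measure. The same holds for $\bar h$, so $T\to\frac jdI$ in measure. Moreover, $\int\tr T\to j|\Sn|$ by continuity of mixed volumes. Scheff\'e's lemma now gives the claim.

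By monotonicity and \eqref{eq-F}, $T\ge\frac1js_j'(\A h)\ge cI/s_1(h)$. Consequently,
$$\Big(\int|\nabla w|\Big)^2\le C\int s_1(h)\int\langle T\nabla w,\nabla w\rangle\le C\int\big(w^2\tr T-w\,T\cdot\A w\big)\le C.$$
Along a subsequence, $w$ therefore converges almost everywhere and boundedly to some $w_\infty\ne0$. For smooth $\phi$ we have $\int w\,T\cdot\A\phi=\int\phi\,T\cdot\A w$. In the limit, $\frac jd(\Delta+d)w_\infty+qw_\infty=0$ in the sense of distributions. This contradicts \eqref{eq-range}.
\end{proof}

\section{Generalized solutions for constant data}
We call a compact convex set $K\ni o$ a {\it generalized solution} if $h^q\,dS_j(K,\cdot)=d\Ha$, where $h=h_K$. Now $K$ may have empty interior, and $S_j(K,\cdot)$ may charge the set $Z:=\{x\in\Sn:h(x)=0\}$. In polar coordinates, the condition is seen to be equivalent to
\begin{equation}\label{eq-euclid}
h^q\,\mu_j[h]=\binom dj|x|^{q-j}\,dx\qquad\text{in }\R^n\setminus\{o\}.
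\end{equation}
Clearly $|Z|=0$, and $dS_j(K,\cdot)=h^{-q}d\Ha$ on $\Omega:=\Sn\setminus Z$. In particular $\int h\,dS_j(K,\cdot)=\int h^{1-q}>0$, so $\dim K\ge j+1$. If $K\subseteq e^\perp$ for some $e\ne o$, the left-hand side of \eqref{eq-euclid} is invariant under translations along $e$. Hence $\dim K=n$ unless $q=j$.

\begin{theorem}\label{thm-class}
Let $K$ be a generalized solution.
\begin{enumerate}[i)]
\item If $q<j$, or if $j=n-1$ and $q<n+1$, then $K=B_2^n$.
\item If $q=j$, then $K$ is a ball centered at $o$ in a subspace of dimension at least $j+1$. No proper subset of $K$ is a generalized solution.
\end{enumerate}
\end{theorem}

We begin with regularity. Say that a convex function $u$ {\it has barriers} at $x_0$ if, for every small ball $U$ centered at $x_0$, there is an admissible quadratic polynomial $w$ with $w(x_0)>u(x_0)$ and $w<u$ on $\partial U$. The use of such polynomials together with Theorem \ref{old-C} follows Mooney \cite{Mo}.

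\begin{lemma}\label{lem-reg}
Let $u$ be convex and satisfy $\mu_j[u]=\psi(x,u)\,dx$ near $x_0\in\R^k$, where $\psi$ is positive and real analytic near $(x_0,u(x_0))$. If $u$ has barriers at $x_0$, then $u$ is real analytic near $x_0$. Moreover, convex solutions of the same equation that converge uniformly to $u$ near $x_0$ converge in $C^\infty$ on a neighbourhood of $x_0$.
\end{lemma}
\begin{proof}
The case $j=1$ is classical, so let $j\ge2$. After changing $\psi$ away from $(x_0,u(x_0))$, we may assume that $f=\psi^{1/j}$ is as in Theorem \ref{old-C}. Let $U$ be a ball of small radius $r$ centered at $x_0$.

The equation $\sigma_j(D^2v)^{1/j}=f(x,v)$ has an admissible solution $v\in C^\infty(\overline U)$ with any prescribed smooth boundary values. For $f$ independent of $v$ this is the theorem of Caffarelli, Nirenberg and Spruck \cite{CNS}; see Guan \cite{Gu} for general right-hand sides. We recall why the dependence on $v$ is harmless for small $r$. The leading coefficients $a^{il}$ of the linearized operator have trace at least $1$. So $a^{il}\phi_{il}\ge-\Lambda$ with $\Lambda\ge0$ implies $\max_U\phi\le\max_{\partial U}\phi+\Lambda r^2/2$. Apply this to $\pm v$, $\pm\partial_iv$ and $\Delta v$, absorbing the terms with factor $r^2\sup|f_z|$. This reduces the $C^2$ estimate to the boundary estimates of \cite{CNS}, which involve only first derivatives of the right-hand side. The same inequality shows that the linearized Dirichlet problem is invertible. Hence the continuity method applies to the right-hand sides $1-t+tf$.

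Let $\widetilde u$ be a convex solution on $\overline U$, and let $v$ be as above. Compare each of $v,\widetilde u$ with the other plus $C\|v-\widetilde u\|_{L^\infty(U)}(|x-x_0|^2-r^2)$. By superadditivity and the comparison principle,
$$\|v-\widetilde u\|_{L^\infty(U)}\le\|v-\widetilde u\|_{L^\infty(\partial U)}+Cr^2\|v-\widetilde u\|_{L^\infty(U)}.$$
Since $r$ is small, $\widetilde u$ is a uniform limit of smooth admissible solutions $v$.

Let $w$ be a barrier for $u$ on $U$. For all $v$ uniformly close to $u$, the set $\{w>v\}$ lies in a fixed compact subset of $U$, and $w-v\ge c$ on a fixed neighbourhood of $x_0$. Theorem \ref{old-C}, the Evans-Krylov theorem and Schauder estimates bound all derivatives of $v$ near $x_0$. These bounds pass to all $\widetilde u$ close to $u$. Analyticity follows from Morrey's theorem \cite{Mor}.
\end{proof}

\begin{lemma}\label{lem-analytic}
\begin{enumerate}[i)]
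\item Let $K\subset\R^k$ be a convex body, $k\ge j+1$. If $x_0$ spans an exposed ray of a normal cone of $K$, then $h_K$ has barriers at $x_0$.
\item If $K$ is a generalized solution with $\dim K=n$, then $h$ is real analytic in $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let the cone be $N=\{x:h_K(x)=\langle X,x\rangle\}$, where $X\in\partial K$. We may assume that $x_0=e_k$. Choose $z$ with $\langle z,x_0\rangle=0$ and $\langle z,x\rangle<0$ for all $x\in N$ outside the ray through $x_0$. Let $U$ be the ball of radius $r<1$ centered at $x_0$. The polynomial
$$P(x)=r^2/2+k(x_1^2+\dots+x_{k-1}^2)-(x_k-1)^2$$
is admissible, since $j\le k-1$. It is negative at the two points where the ray meets $\partial U$. By compactness, $P_1=P+\Lambda\langle z,\cdot\rangle$ is negative on $N\cap\partial U$ for large $\Lambda$. Then $w=\langle X,\cdot\rangle+\tau P_1$ is a barrier for small $\tau>0$.

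(ii) Let $x\in\Omega$, and let $N\ni x$ be a normal cone as above. It has a compact base and $\langle X,x\rangle>0$. By Straszewicz's theorem, it has an exposed ray spanned by some $x_0$ with $h(x_0)=\langle X,x_0\rangle>0$. By (i), \eqref{eq-euclid} and Lemma \ref{lem-reg}, $h$ is analytic near $x_0$. The function $h-\langle X,\cdot\rangle$ vanishes on the segment $[x_0,x]$. By analyticity, it also vanishes at $x_0-t(x-x_0)$ for small $t>0$, so these points belong to $N$. Since the ray is extreme, $x$ lies on it. Thus $h$ is analytic near $x$.
\end{proof}

In the next two lemmas, $K$ is a generalized solution with $\dim K=n\ge3$, and $0<\kappa\le1$. The set $Z$ is the trace on $\Sn$ of a pointed convex cone, so $\Omega$ is connected. It is also dense. In $\Omega$, let $A=\A h$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_d\ge0$. We have $F=F(A)=h^{-\kappa}$. Set
$$\rho=\tfrac12(h^2+|\nabla h|^2),\qquad W=h\lambda_1-(1-\kappa)\rho,\qquad\mathcal L=F^{il}\nabla_i\nabla_l.$$
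The function $W$ comes from \cite{BCD}, and it was used for the present equation by Chen \cite{Che}. We follow their computation, but we need it for arbitrary test functions and for a shifted origin, in order to deal with $Z$.

Let a smooth $\varphi$ touch $\lambda_1$ from above at a point of $\Omega$. Choose an orthonormal frame there with $A=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$, and let $s$ be the multiplicity of $\lambda_1$. Subscripts on functions denote covariant derivatives. By \cite[Lemma 5]{BCD} (see also \cite[Section 2]{Che}),
$$\nabla_iA_{ab}=\varphi_i\delta_{ab}\quad(a,b\le s),\qquad\varphi_{ii}\ge\nabla_{ii}A_{11}+2\sum_{l>s}\frac{(\nabla_iA_{1l})^2}{\lambda_1-\lambda_l}.$$
The Codazzi equations give $\varphi_i=\nabla_1A_{1i}$ for all $i$. In particular, $\varphi_i=0$ for $2\le i\le s$. Differentiate $F(A)=h^{-\kappa}$ twice in the first direction, and use $\nabla_{ii}A_{11}=\nabla_{11}A_{ii}+\lambda_1-\lambda_i$ together with the concavity inequality
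$$-F''(\nabla_1A,\nabla_1A)\ge2\sum_{i>s}\frac{F^{ii}-F^{11}}{\lambda_1-\lambda_i}(\nabla_1A_{1i})^2.$$
We obtain
$$\mathcal L\varphi\ge(h^{-\kappa})_{11}-F+\lambda_1\tr F'+2\sum_{i>s}\frac{F^{ii}\varphi_i^2}{\lambda_1-\lambda_i}.$$
Let $\eta$ differ from $h$ by a linear function and be positive at our point. Since $\mathcal L\eta=F-\eta\tr F'$, the terms with $\tr F'$ cancel in $\mathcal L(\eta\varphi)$, and
\begin{align}\label{eq-basic}
\mathcal L(\eta\varphi)\ge{}&\Big(1-\kappa\frac\eta h\Big)F\lambda_1-(1-\kappa)\eta F+\kappa(\kappa+1)\frac{\eta Fh_1^2}{h^2}\nonumber\\
&+2F^{11}\eta_1\varphi_1+2\sum_{i>s}F^{ii}\varphi_i\Big(\frac{\eta\varphi_i}{\lambda_1-\lambda_i}+\eta_i\Big).
\end{align}

\begin{lemma}\label{lem-W}
If a smooth $\Phi$ touches $W$ from above at a point of $\Omega$, then at that point
\begin{equation}\label{eq-W}
\mathcal L\Phi+\frac2h\sum_iF^{ii}h_i\Phi_i-\frac4hF^{11}h_1\Phi_1\ge(1-\kappa)\sum_iF^{ii}\lambda_i(\lambda_1-\lambda_i)+\frac{2\kappa}h(F-F^{11}\lambda_1)h_1^2\ge0.
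\end{equation}
If $W$ attains its supremum in $\Omega$, then $K=B_2^n$.
\end{lemma}
\begin{proof}
Apply \eqref{eq-basic} with $\eta=h$ and $h\varphi=\Phi+(1-\kappa)\rho$. We have
$$\rho_i=\lambda_ih_i,\qquad\mathcal L\rho=\sum_iF^{ii}\lambda_i^2-hF-\kappa F|\nabla h|^2/h.$$
Thus $h\varphi_i=\Phi_i-\beta_ih_i$, where $\beta_i=\lambda_1-\lambda_i+\kappa\lambda_i>0$. For $i>s$,
\begin{equation}\label{eq-i}
\varphi_i\Big(\frac{h\varphi_i}{\lambda_1-\lambda_i}+h_i\Big)\ge\varphi_i\Big(\frac{h\varphi_i}{\beta_i}+h_i\Big)=\frac{\Phi_i^2}{h\beta_i}-\frac{h_i\Phi_i}h\ge-\frac{h_i\Phi_i}h.
\end{equation}
For $2\le i\le s$ we have $h_i\Phi_i=\beta_ih_i^2\ge0$. Finally, $h\varphi_1=\Phi_1-\kappa\lambda_1h_1$. Substitute these relations in $\mathcal L\Phi=\mathcal L(h\varphi)-(1-\kappa)\mathcal L\rho$ and use $|\nabla h|^2\ge h_1^2$ and \eqref{eq-F}. This gives \eqref{eq-W}.

By \eqref{eq-W}, $W$ is locally a viscosity solution of $\mathcal LW+C|\nabla W|\ge0$, and $\mathcal L$ is locally uniformly elliptic. If $W$ attains its supremum, the strong maximum principle shows that $W$ is constant in $\Omega$. We may then take $\Phi$ constant at every point, and all the inequalities above become equalities.

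Consider a point where $A>0$. There $F>F^{11}\lambda_1$, so $h_1=0$. For $i>s$ we have $\beta_i>\lambda_1-\lambda_i$, so equality in \eqref{eq-i} forces $\varphi_i=0$. Hence $\varphi_i=0$, and therefore $h_i=0$, for all $i\ge2$. So $\nabla h=0$ on the open set $\{A>0\}$. This set is non-empty, because $\int_\Omega h\det A=nV_n(K)>0$. By analyticity $h$ is constant, and the equation gives $h\equiv1$.
\end{proof}

\begin{lemma}\label{lem-attain}
If $\kappa<1$, then $W$ attains its supremum in $\Omega$.
\end{lemma}
\begin{proof}
Let $M=\sup_\Omega W$. Fix an interior point $z$ of $K$ and put $\ell=-\langle z,\cdot\rangle$, so that $h+\ell\ge c>0$ on $\Sn$.

\textbf{Step 1: $M<\infty$.} For small $\eps>0$ let $\eta=h-\eps\ell$. Then $\eta\le(1+\eps)h$, and $\eta<0$ on $Z$. Hence $\eta\lambda_1$ attains a positive maximum on the compact set $\{\eta\ge0\}\subset\Omega$. At the maximum point apply \eqref{eq-basic} with $\eta\varphi$ constant. Then $\eta\varphi_i=-\lambda_1\eta_i$, so the last sum is non-negative. Using $F^{11}\lambda_1\le F$, we find
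$$\big(1-\kappa(1+\eps)\big)\eta\lambda_1\le\eta^2+2\eta_1^2\le C.$$
Letting $\eps\to0$, we see that $h\lambda_1$ is bounded in $\Omega$.

\textbf{Step 2: $M>0$.} Suppose that $W\le0$. For $y\in\Sn$ consider the function $f_y(x)=(1-\langle x,y\rangle)/h(x)$ on $\Omega$. Let $x\ne y$ be a critical point and $R=1/f_y(x)$. Then $h-R(1-\langle\cdot,y\rangle)$ vanishes to first order at $x$, and its Hessian there is $A-RI$. Moreover, $Dh(x)=R(x-y)$, so $\rho=Rh$ at $x$. Now $W\le0$ gives $\lambda_1\le(1-\kappa)R<R$. Hence $x$ is a non-degenerate local minimum of $f_y$.

A maximum point $x_0$ of $h$ is critical for $f_{-x_0}$, hence non-degenerate. Since $\Omega$ is dense, we can choose $y\in\Omega$ near $-x_0$ such that $f_y$ has a critical point near $x_0$. The point $y$ is a second non-degenerate minimum of $f_y$. Also, $f_y\to\infty$ at $Z$. Thus $f_y:\Omega\to[0,\infty)$ is proper, and all its critical points are non-degenerate minima. Their basins under the gradient flow partition $\Omega$ into at least two non-empty open sets. This contradicts connectedness.

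\textbf{Step 3.} By Step 1, $W-\eps(h+\ell)/h$ attains its maximum at some $x_\eps\in\Omega$. The maximum value tends to $M$ as $\eps\to0$. Hence $W(x_\eps)\to M$ and $\eps/h(x_\eps)\to0$. Suppose that $M$ is not attained, so that $h(x_\eps)\to0$.

At $x_\eps$ we have $\lambda_1\ge M/(2h)$, while $\lambda_j\le CF=Ch^{-\kappa}$. By Step 2, $\lambda_j=o(\lambda_1)$. Apply \eqref{eq-W} with $\Phi=\eps\ell/h+\text{const}$. By \eqref{eq-F}, the term $i=j$ shows that the middle expression in \eqref{eq-W} is at least $cF\lambda_1\ge cF/h$. On the other hand,
$$\mathcal L\Phi+\frac2h\sum_iF^{ii}h_i\Phi_i=\eps\,\frac{h\mathcal L\ell-\ell\mathcal Lh}{h^2}=-\frac{\eps\ell F}{h^2},\qquad\frac{F^{11}|h_1\Phi_1|}h\le\frac{CF}{h\lambda_1}\cdot\frac\eps{h^2}\le\frac{C\eps F}{h^2}.$$
Thus $\eps/h(x_\eps)\ge c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-class}.]
(i) In both cases $\dim K=n$. If $q<j$, apply Lemmas \ref{lem-W} and \ref{lem-attain}. Let $j=n-1\le q<n+1$. Since $h$ is Lipschitz and $h^{-q}$ is integrable, $Z$ is empty. By Lemma \ref{lem-analytic} and the equation, $K$ is of class $C^\infty_+$, so Theorem \ref{old-A} applies.

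(ii) Let $K'\subseteq K$ be a generalized solution. Then $\int h_{K'}^{1-j}\ge\int h_K^{1-j}$, that is, $V_{j+1}(K')\ge V_{j+1}(K)$. Hence $K'=K$.

For $q=j$, equation \eqref{eq-euclid} holds on all of $\R^n$ and is translation invariant. If $x_0\in Z$, then $h(\cdot+tx_0)$ converges, as $t\to\infty$, to the support function of the face $K\cap x_0^\perp$. This face is therefore a generalized solution, so it equals $K$. It follows that $h>0$ on the unit sphere of $E:=\operatorname{span}K$.

Since $h(x)$ depends only on the projection of $x$ onto $E$, \eqref{eq-euclid} also holds in $E$. So a dilate of $K$ is a generalized solution in $E$ with positive support function. If $\dim E\ge3$, it is the unit ball of $E$ by Lemma \ref{lem-W}. If $\dim E=2$, then $j=1$ and the equation is $h(h''+h)=1$. Its only positive $2\pi$-periodic solution is $h\equiv1$, by Abresch, Langer \cite{AL}.
\end{proof}

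To exclude flat balls as limits of solutions, we need a Liouville theorem. Its proof rests on the instability of the conical solution in low dimensions. For $j=1$ this is the known fact that the conical solution of $\Delta u=1/u$ is stable only in dimensions $k\ge7$; see Meadows \cite{Me}.

\begin{proposition}\label{prop-liouville}
Let $j+1\le k\le j+5$ and $r,c_0>0$. Let $u\ge0$ be convex on $\R^k$, with $u^j\mu_j[u]=c_0\,dx$. Assume that $u_t(x):=u(tx)/t\to r|x|$ as $t\to\infty$. Then $u(x)=r|x-z|$ for some $z\in\R^k$.
\end{proposition}
\begin{proof}
The functions $u_t$ and their limit solve the same equation. By Lemma \ref{lem-analytic}(i), applied to a ball, and Lemma \ref{lem-reg}, the convergence is in $C^\infty_{\rm loc}(\R^k\setminus\{o\})$.

Put $v(x)=u(x)-r|x|$ and $v_t(x)=v(tx)=t(u_t(x)-r|x|)$. Then $J_tv_t=0$, where $J_t$ is the linearization of $\log\sigma_j(D^2u)+j\log u$ averaged along the segment from $r|x|$ to $u_t$. On compact subsets of $\R^k\setminus\{o\}$, the coefficients of $J_t$ converge smoothly to those of the linearization $J$ at $r|x|$. With $s=\log|x|$ and $\nu=k-j$, a direct computation gives
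$$\frac{\nu r|x|}j\,J=\partial_s^2+(\nu-1)\partial_s+\frac\nu{k-1}\Delta_{\mathbb S^{k-1}}+\nu.$$
If $J\phi=0$ in $\R^k\setminus\{o\}$, the spherical mean of $\phi$ solves $y''+(\nu-1)y'+\nu y=0$. For $1\le\nu\le5$ we have $(\nu-1)^2<4\nu$, so every non-zero solution $y$ changes sign. Hence
\begin{equation}\label{eq-unstable}
J\phi=0\ \text{ and }\ \phi\ge0\ \text{ in }\R^k\setminus\{o\}\quad\Longrightarrow\quad\phi=0.
\end{equation}

Since $u$ is $r$-Lipschitz, $v$ is non-increasing along rays from $o$. So $\phi_t:=u(o)-v_t\ge0$, and $J_t\phi_t$ is locally bounded. By Harnack's inequality, $\phi_t\le C(\phi_t(e_1)+1)$ on each compact subset of $\R^k\setminus\{o\}$. If $\phi_t(e_1)$ were unbounded, a subsequential limit of $\phi_t/\phi_t(e_1)$ would contradict \eqref{eq-unstable}. Therefore $v_t$ converges, monotonically and locally smoothly, to a $0$-homogeneous solution of $J\phi=0$. By the formula for $J$, this limit is $\langle a,x\rangle/|x|$ for some $a\in\R^k$.

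Replacing $u$ by $u(\cdot-a/r)$, we may assume that $v\to0$ at infinity. By monotonicity along rays, $v\ge0$. If $v_t(e_1)>0$ for all $t$, a subsequential limit of $v_t/v_t(e_1)$ again contradicts \eqref{eq-unstable}. So $v_t(e_1)=0$ for large $t$, and by Harnack's inequality $v$ vanishes outside some ball $\{|x|\le R\}$. Take $R\ge0$ minimal. If $R>0$ and $|x_0|=R$, the barriers of $r|x|$ at $x_0$ are also barriers for $u$. Then $v$ is analytic near $x_0$, hence zero near $x_0$. This contradicts minimality, so $v\equiv0$.
\end{proof}

\section{A diameter bound and the uniqueness theorem}
We bound the diameter by differentiating along linear images of $K$. For $j=n-1$ this leads to identities of Kazdan-Warner type, as in \cite{CW06}. For general $j$ we have only an inequality, which is enough.

\begin{lemma}\label{lem-linear}
Let $K$ be a convex body with $S_j(K,\cdot)$ absolutely continuous. Then, for every $i$,
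$$\int x_i\,\partial_ih_K\,dS_j(K,\cdot)\le\frac1{j+1}\int h_K\,dS_j(K,\cdot).$$
\end{lemma}
\begin{proof}
Let $D_t$ multiply the $i$-th coordinate by $t\in(0,1)$. Since $D_tB_2^n\subseteq B_2^n$,
$$V(D_tK[j+1],B_2^n[n-j-1])\ge V(D_tK[j+1],D_tB_2^n[n-j-1])=t\,V(K[j+1],B_2^n[n-j-1]).$$
The Aleksandrov-Fenchel inequality then gives
$$\int h_K(D_tx)\,dS_j(K,x)\ge t^{1/(j+1)}\int h_K\,dS_j(K,\cdot).$$
Equality holds at $t=1$. Comparing the left derivatives there proves the lemma.
\end{proof}

Let $G_p(t)=(t^p-1)/p$ and $G_0(t)=\log t$. For $1\le l\le n$ put $\chi_l=x_1^2+\dots+x_l^2$. Every support function $h$ satisfies $\sum_{i\le l}x_i\partial_ih=h\chi_l+\frac12\langle\nabla h,\nabla\chi_l\rangle$ almost everywhere, and $-\frac12\Delta\chi_l=n\chi_l-l$. If $h\ge0$ is positive almost everywhere, it follows that
\begin{equation}\label{eq-parts}
\int h^{p-1}\sum_{i\le l}x_i\partial_ih=P_{p,l}(h):=\int\big(h^p\chi_l+G_p(h)(n\chi_l-l)\big),
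\end{equation}
provided that $h^p$, $G_p(h)$ and the integrand on the left are integrable. Indeed, integrate by parts with $G_p(h+\tau)$ and let $\tau\downarrow0$.

\begin{proposition}\label{prop-compact}
Let $p_m\to p\in(-1-j,1)$ and $g_m\to1$ in $L^\infty$. Let $K_m$ solve \eqref{eq-main} with exponent $p_m$ and data $g_m$. Then a subsequence of $\{K_m\}$ converges to a generalized solution with $q=1-p$.
\end{proposition}
\begin{proof}
By weak continuity of area measures, it suffices to find a bounded subsequence. By John's theorem and $o\in K_m$, after rotating $K_m$ and $g_m$ we may assume that $K_m$ lies in a box $\prod_i[-a_{m,i},a_{m,i}]$, with $a_{m,1}\ge\dots\ge a_{m,n}$, and contains a translate of $c$ times this box. Set
$$L_m=K_m/a_{m,1},\qquad h_m=h_{L_m},\qquad H_m(x)=\sum_i\frac{a_{m,i}}{a_{m,1}}|x_i|,\qquad I_m=\int h_m^{p_m}.$$
Then $h_m\le H_m$, $|x_i\partial_ih_m|\le H_m$, and
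\begin{equation}\label{eq-scaled}
dS_j(L_m,\cdot)=a_{m,1}^{p_m-1-j}\,g_mh_m^{p_m-1}\,d\Ha.
\end{equation}
Passing to a subsequence, $L_m\to L$, where $L$ spans $\operatorname{span}\{e_1,\dots,e_k\}$ for some $k\ge1$. Moreover, $H_m\ge c\chi_k^{1/2}$ and $\limsup H_m\le C\chi_k^{1/2}$. Recall that $\chi_k^{-s/2}$ is integrable if $s<k$, and is not integrable if $s\ge k$ and $k<n$.

By monotonicity of mixed volumes, $\int H_m\,dS_j(L_m,\cdot)\le C\int h_m\,dS_j(L_m,\cdot)$. Hence
\begin{equation}\label{eq-H}
\int H_mh_m^{p_m-1}\le CI_m.
\end{equation}
This controls the error made in replacing $g_m$ by $1$ in Lemma \ref{lem-linear}. With \eqref{eq-parts}, we obtain
\begin{equation}\label{eq-P}
P_{p_m,l}(h_m)\le\Big(\frac l{j+1}+o(1)\Big)I_m,\qquad l=1,\dots,n.
\end{equation}
If $p_m<0$ and $\tau>0$, then distinguishing the cases $h_m\ge\tau H_m$ and $h_m<\tau H_m$ gives
\begin{equation}\label{eq-split}
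h_m^{p_m}\le(\tau H_m)^{p_m}+\tau H_mh_m^{p_m-1}.
\end{equation}

\textbf{Case $p\le-k$.} Here $k<n$, and $I_m\ge\int H_m^{p_m}\to\infty$ by Fatou's lemma. Since $H_m\ge|x_1|$, \eqref{eq-H} and \eqref{eq-split} give, for all $t,\tau\in(0,1)$,
$$\int x_1^2h_m^{p_m}\le t^2I_m+(\tau t)^{p_m}|\Sn|+C\tau I_m.$$
Thus $\int x_1^2h_m^{p_m}=o(I_m)$, and so $P_{p_m,1}(h_m)=(1/|p|+o(1))I_m$. By \eqref{eq-P}, $|p|\ge j+1$, contrary to our assumption. So this case does not occur.

\textbf{Case $p>-k$.} The sequence $I_m$ is bounded. This is clear for the terms with $p_m\ge0$. For the others, it follows from \eqref{eq-H} and \eqref{eq-split} with a small fixed $\tau$. Put $q_m=1-p_m$. Since $q<k+1$, we can choose $s$ with $\max\{0,-p\}<s<kq/(k+1)$. By Young's inequality,
$$h_m^{-s}\le H_mh_m^{-q_m}+H_m^{-s/(q_m-s)}.$$
As $s/(q-s)<k$, the integrals $\int h_m^{-s}$ are bounded. Hence $h_L>0$ almost everywhere, and by uniform integrability $h_m^{p_m}\to h_L^p$ and $G_{p_m}(h_m)\to G_p(h_L)$ in $L^1$.

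Since $\sum_{i\le k}x_i\partial_ih_L=h_L$, \eqref{eq-parts} gives $P_{p,k}(h_L)=\int h_L^p$. Letting $m\to\infty$ in \eqref{eq-P} with $l=k$, we conclude that $k\ge j+1$. Therefore, by \eqref{eq-scaled},
$$a_{m,1}^{p_m-1-j}\int g_mh_m^{p_m}=\int h_m\,dS_j(L_m,\cdot)\longrightarrow\int h_L\,dS_j(L,\cdot)>0.$$
As $p-1-j<0$, the sequence $a_{m,1}$ is bounded.
\end{proof}

\begin{lemma}\label{lem-noflat}
In Proposition \ref{prop-compact}, assume that $n\le j+6$, $p=1-j$ and $p_m\le p$. Then every limit $K$ of a subsequence of $\{K_m\}$ equals $B_2^n$.
\end{lemma}
\begin{proof}
We may assume that $K_m\to K$. By Theorem \ref{thm-class}(ii), $K=rB_2^n\cap E$ with $k=\dim E\ge j+1$. If $k=n$, then $r=1$. Suppose that $k<n$, so that $k\le j+5$.

Write $h_m=h_{K_m}$ and $q_m=1-p_m\ge j$. For large $m$, the projection of $K_m$ onto $E$ contains $\frac r2B_2^n\cap E$. Hence $E^\perp$ meets the interior of $K_m$, and $K_m\cap E^\perp$ contains a point $z_m\ne o$. With $e=z_m/|z_m|$, we have $h_m\ge|z_m|$ on $e+E$. So $h_m$ attains a positive minimum $\eps_m$ on $e+E$, at some point $y_m$. Also $\eps_m\le h_m(e)\to0$.

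Set $\xi_m=y_m/\eps_m$ and $u_m=h_m(\xi_m+\cdot)$. Then $|\xi_m|\to\infty$, $u_m(o)=1$, $u_m\ge1$ on $E$, and $u_m(x)-u_m(y)\le h_m(x-y)$. A subsequence converges locally uniformly to a convex function $u$ with
$$u(x)-u(y)\le h_K(x-y).$$
Thus $u(x)$ depends only on the projection of $x$ onto $E$, and $u\ge1$. On compact sets,
$$u_m^{q_m}\mu_j[u_m]=\binom dj(1+o(1))\,|\xi_m|^{q_m-j}\,dx.$$
The left-hand side converges weakly. Hence $|\xi_m|^{q_m-j}\to\Lambda\in[1,\infty)$ and $u^j\mu_j[u]=\binom dj\Lambda\,dx$.

As $t\to\infty$, $u(tx)/t$ converges to the support function of a compact convex set $K'$ with $o\in K'\subseteq K$. This limit satisfies the same equation as $u$. Thus $\Lambda^{-1/(2j)}K'\subseteq K$ is a generalized solution, and Theorem \ref{thm-class}(ii) gives $\Lambda=1$ and $K'=K$. Proposition \ref{prop-liouville}, applied to $u|_E$, now shows that $u$ vanishes somewhere. This contradicts $u\ge1$.
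\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}.]
We require $\eps_n\le2/(n-1)$, so that \eqref{eq-range} holds in all three cases. By Lemma \ref{lem-exist}, only uniqueness remains to be proved.

If uniqueness fails in case (i) or (iii), there are $g_m\to1$ in $L^\infty$ and solutions $K_m\ne\overline K_m$ with data $g_m$ and exponent $p_m=p$. In view of (i), case (ii) reduces to finding $\eps>0$ such that uniqueness holds whenever $1-j-\eps<p\le1-j$ and $\|g-1\|_{L^\infty}<\eps$. If there is no such $\eps$, we obtain sequences as before, with exponents $p_m\le1-j$ tending to $1-j$.

By Proposition \ref{prop-compact}, we may assume that $\{K_m\}$ and $\{\overline K_m\}$ converge to generalized solutions. Both limits equal $B_2^n$, by Theorem \ref{thm-class}(i) in cases (i) and (iii), and by Lemma \ref{lem-noflat} in case (ii). Proposition \ref{prop-local} then gives $K_m=\overline K_m$ for large $m$, a contradiction.
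\end{proof}

\end{document}
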